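# One explicit barrier for propagation failure in heterogeneous FitzHugh–Nagumo systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Courdurier and Paduro constructed stationary barriers for the FitzHugh–Nagumo system with five kinds of heterogeneity. They continued solutions of nonlinear ordinary differential equations, with a separate argument for each kind. We show that, after a change of variable, one elementary function works in all five cases. It consists of an exponential, a parabola, a square root and a constant, and it is checked by differentiating twice. This proves their theorem in full, with explicit thresholds. We also give a short proof of their theorem on slowly moving barriers, and improve the speed to order $1/\tau$.

## 1. Introduction

### 1.1 Setting

Let $\gamma,\tau>0$ and consider, for $x\in\mathbb R$,

$$
v_t=\mathcal Av+f(v,x)-w,\qquad \tau w_t=v-\gamma w,\qquad \mathcal Av:=\frac1{a(x)}\bigl(b(x)v_x\bigr)_x. \tag{1}
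$$

The coefficients $a,b$ are piecewise smooth and lie between positive constants. The reaction $f$ is locally Lipschitz in $v$, uniformly in $x$, and piecewise continuous in $x$. Altogether $a,b,f$ have finitely many break points. We write $[u]=u(x^+)-u(x^-)$ for a jump and $s_+=\max\{s,0\}$.

Following [CP, Definition 2.4], a *barrier* is a continuous quadruple $(\bar v,\bar w,\underline v,\underline w)$ with $\underline v\le\bar v$ and $\underline w\le\bar w$ such that

$$
\begin{aligned}
\bar v_t&\ge\mathcal A\bar v+f(\bar v,x)-\underline w, &\quad \tau\bar w_t&\ge\bar v-\gamma\bar w, &\quad [b\bar v_x]&\le0,\\
\underline v_t&\le\mathcal A\underline v+f(\underline v,x)-\bar w, & \tau\underline w_t&\le\underline v-\gamma\underline w, & [b\underline v_x]&\ge0.
\end{aligned} \tag{2}
$$

The jump conditions are imposed on finitely many disjoint $C^1$ curves $x=x_j(t)$, called interfaces, which include the break points. The components have continuous one-sided $x$-derivatives there. Off the interfaces they are $C^{2,1}$ and satisfy the differential inequalities pointwise.

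Put

$$
H(v,x)=\min\{-f(v,x),\,f(-v,x)\}-v/\gamma .
$$

Substitute $(V,V/\gamma,-V,-V/\gamma)$ into (2), where $V=V(x)\ge0$. The two inequalities containing $\tau$ become identities, and the others reduce to

$$
\mathcal AV\le H(V,x),\qquad [bV']\le0. \tag{3}
$$

### 1.2 The theorem

The background reaction $f_0$ is locally Lipschitz and differentiable at $0$. Let $H_0(v)=\min\{-f_0(v),f_0(-v)\}-v/\gamma$. As in [CP], assume that for some $k>0$ and some $v_0$,

$$
f_0(0)=0,\qquad -f_0'(0)>1/\gamma,\qquad H_0>0\ \text{on }(0,k],\qquad H_0\ge0\ \text{on }[v_0,\infty). \tag{4}
$$

Our $k$ is their $k^*$. Increasing $v_0$ if necessary, we take $v_0>k$.

There are five heterogeneous media, each with a strength parameter $p\ge0$. In the first two, $a$ and $b$ are constant and $f=f_0$ outside $[0,L]$.

- **(i)** On $[0,L]$, $f=f_0+pg$. Here $g$ is locally Lipschitz, and there is $\eta\in[0,k)$ such that $vg(v)<0$ for $|v|>\eta$.
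- **(ii)** $L=p$, and $H(v,x)\ge0$ for all $v\ge0$ and $x\in[0,L]$.

In the other three, $f=f_0$, $a=r$ and $b=r^2$. The radius $r(x)$ equals $r_0>0$ except as follows.

- **(iii)** $r=r_0/(1+p)$ on $(0,\infty)$.
- **(iv)** $r=r_0/(1+p)$ on $[0,L]$.
- **(v)** $r=(1+p)r_0$ on $[0,L]$.

**Theorem 1.** *In each case there is $p^*\ge0$, depending only on the fixed data ($f_0$, $\gamma$, and the constants $a,b,r_0$ or the function $g$, as applicable), with the following property. Let $p\ge p^*$. In cases (i), (iv) and (v), let $L\ge L^*$, where $L^*>0$ depends only on $p$ and the fixed data.*

*Then for every $K\ge v_0$ there is a strictly positive nondecreasing function $V$, equal to $K$ for all large $x$, such that $(V,V/\gamma,-V,-V/\gamma)$ is a barrier for every $\tau>0$.*

*The function $V$ can be chosen to decay exponentially as $x\to-\infty$. Alternatively, for any $V_-\in(0,k/2)$, it can be chosen equal to $V_-$ for all sufficiently negative $x$.*

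The main theorem of Courdurier and Paduro [CP, Theorem 2.12] asserts this for some length $L$ and some height $K$ at least as large as a prescribed $K_0$. It follows by taking $L=L^*$ and $K=\max\{K_0,v_0\}$.

### 1.3 Previous work

For scalar bistable equations, blocking by stationary profiles is classical. Pauwelussen [P1] treated changes of axon diameter. Lewis and Keener [LK] treated regions of depressed excitability by phase-plane methods. Berestycki, Bouhours and Chapuisat [BBC] and Eberle [E] obtained blocking profiles from local minimizers of an energy.

For systems, coupled upper and lower solutions are a standard tool [Pa]. Pauwelussen [P2] used comparison functions to block pulses at a change of geometry.

To our knowledge, the only previous proof of the five-case theorem is the one in [CP, Section 3]. It uses:

- a lemma on maximal solutions of constrained nonlinear initial value problems, with an energy identity;
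- a backward analysis of the left tail;
- five separate arguments for crossing the heterogeneity;
- two continuation arguments, according to whether the profile leaves the heterogeneity high enough or steep enough.

### 1.4 What is new

We replace these steps by the single formula (9). The proof, in Section 2, solves no differential equation and uses no energy identity or continuation argument. The five cases enter only in checking pointwise inequalities on the coefficients. The thresholds are explicit, though not optimized. Every $L\ge L^*$ works, independently of $K$ and $V_-$.

Two features of the formula make this possible. First, the profile must be concave where $H<0$, and yet must keep rising. A square root does both up to any height, so no continuation is needed. Second, the parabola before it starts with slope zero, so any increasing tail can be attached without matching fluxes.

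The symmetric ansatz leading to (3) is taken from [CP]. The coordinate $\int dx/b$ and the gluing of supersolutions at concave corners are classical.

Section 3 contains three complements, none of which is needed for Theorem 1. They treat short defects, the passage from barriers to blocking, and moving barriers. No result of [CP] is used in any proof below.

## 2. Proof of Theorem 1

By (4), the function $H_0(v)/v$ is continuous and positive on $(0,k]$, and it tends to $-f_0'(0)-1/\gamma>0$ as $v\downarrow0$. Hence there are $\mu,C>0$ with

$$
H_0(v)\ge\mu v\ \text{ on }[0,k],\qquad H_0(v)\ge-Cv^{-3}\ \text{ on }[k,v_0], \tag{5}
$$

the second bound holding by compactness. Put $N=v_0^2/(2k^2)$.

**Lemma 2.** *Let $a,b,f$ be as in Section 1.1. Let $\xi\in\mathbb R$ and $\rho>0$, and set*

$$
z(x)=\lambda\int_\xi^x\frac{dy}{b(y)},\qquad \lambda=\sqrt{\mu\rho/2}.
$$

*Suppose that $f=f_0$ for $x<\xi$, that $H(v,x)\ge0$ for all $v\ge v_0$ and all $x$, and that*

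$$
ab\ge\rho\qquad\text{where }-1<z<0, \tag{6}
$$

$$
\frac{ab}{\rho}\,H(v,x)\ge-\frac{\mu k^4}{2v^3}\ \text{ for all } v\in[k,v_0]\qquad\text{where }0<z<N. \tag{7}
$$

*Then for every $K\ge v_0$ there is a function $V$ as in Theorem 1, with either behaviour at $-\infty$.*

**Proof.** If $V(x)=U(z(x))$, then $bV'=\lambda U'$ and $\mathcal AV=\lambda^2U''/(ab)$. So (3) becomes

$$
\frac\mu2\,U''\le\frac{ab}{\rho}\,H(U,x),\qquad [U']\le0. \tag{8}
$$

In particular, the jumps of $b$ have disappeared from the jump condition. Define

$$
\boxed{\;U(z)=\begin{cases}
\theta(z), & z\le-1,\\[2pt]
k\bigl(1+z+\tfrac12z^2\bigr), & -1\le z\le0,\\[2pt]
\min\bigl\{k\sqrt{1+2z},\,K\bigr\}, & z\ge0.
\end{cases}\;} \tag{9}
$$

With $\nu=\sqrt{\inf(ab)/\rho}$, the tail $\theta$ is either

$$
\theta(z)=\tfrac k2\,e^{\nu(z+1)}\qquad\text{or}\qquad \theta(z)=V_-\cosh\bigl(\nu(z-z_-)_+\bigr).
$$

In the second formula, $z_-<-1$ is chosen so that $\theta(-1)=k/2$. This is possible because $V_-<k/2$.

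The function $U$ is continuous, positive, nondecreasing and piecewise smooth. Its derivative is continuous except at $z=-1$ and at the point where the square root reaches $K$. At both points it drops to zero, so $[U']\le0$.

We check the differential inequality in (8) piece by piece.

- *On the tail*, $0<U\le k$ and $U''\le\nu^2U$. By (5), $\frac\mu2U''\le\nu^2\mu U\le\frac{ab}\rho H_0(U)$.
- *On the parabola*, $k/2\le U\le k$ and $U''=k$. By (5) and (6), $\frac\mu2U''\le\mu U\le\frac{ab}\rho H_0(U)$.
- *Where $k<U<v_0$*, we have $0<z<N$ and $U''=-k^4/U^3$. The required inequality is (7).
- *Where $U\ge v_0$*, we have $U''\le0\le H(U,x)$.

Thus (8) holds. Finally, $z'(x)$ lies between positive constants. So $V$ inherits from $U$ its monotonicity and its behaviour at $\pm\infty$. ∎

**Proof of Theorem 1.** Take $\xi=0$ in cases (i)–(iv) and $\xi=L$ in case (v). The points $0$ and $L$ (only $0$ in case (iii)) cut the line into open intervals. Let $I_-$ and $I_+$ be the intervals immediately to the left and right of $\xi$. Let $\rho$ be the constant value of $ab$ on $I_-$, so that the inequality in (6) holds on all of $I_-$.

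The inequality in (7) holds on all of $I_+$ once $p$ is large:

- In case (ii), $H\ge0$ there by assumption.
- In case (i), $H\ge H_0+pG$ there, where $G(v)=\min\{-g(v),g(-v)\}$ is continuous and positive for $v>\eta$. By (5), $H\ge0$ for $v\in[k,v_0]$ once $p\min_{[k,v_0]}G\ge Ck^{-3}$.
- In cases (iii)–(v), $ab/\rho=(1+p)^{-3}$ there. By (5), it suffices that $(1+p)^3\ge2C/(\mu k^4)$.

In every case $f=f_0$ for $x<\xi$. Also $H(v,x)\ge0$ for $v\ge v_0$ and all $x$, by (4), the positivity of $G$ in case (i), and the assumption in case (ii).

It remains to ensure that $z(I_-)\supset(-1,0)$ and $z(I_+)\supset(0,N)$. This is automatic for a half-line. The interval $(0,L)$ has $z$-length proportional to $L$, so it suffices to take $L$ large. In case (ii) this means taking $p$ large. Lemma 2 now applies. ∎

The $z$-length of $(0,L)$ must be at least $N$ in cases (i), (ii) and (iv), and at least $1$ in case (v). This gives the following admissible values.

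| Case | $p^*$ | $L^*$ |
|---|---|---|
| (i) | $C/\bigl(k^3\min_{[k,v_0]}G\bigr)$ | $N\sqrt{2b/(\mu a)}$ |
| (ii) | $N\sqrt{2b/(\mu a)}$ | ($L=p$) |
| (iii) | $\bigl(2C/(\mu k^4)\bigr)^{1/3}$ | none |
| (iv) | $\bigl(2C/(\mu k^4)\bigr)^{1/3}$ | $N(1+p)^{-2}\sqrt{2r_0/\mu}$ |
| (v) | $\bigl(2C/(\mu k^4)\bigr)^{1/3}$ | $\sqrt{2(1+p)r_0/\mu}$ |

## 3. Complements

### 3.1 Short defects

It is remarked in [CP] that the construction there gives $L=O(p^{-1/2})$ in case (i). Narrowing our parabola gives a better bound.

**Proposition 3.** *In cases (i) and (v), for all large $p$, Theorem 1 holds with $L^*=O(1/p)$. Consequently, in cases (i), (iv) and (v), any fixed $L>0$ is admissible once $p$ is large enough.*

**Proof.** Set $\eta=0$ in case (v), and fix $h$ with $\max\{\eta,k/2\}<h<k$. Let $\rho_0$ be the value of $ab$ outside $[0,L]$. Define $z$ as in Lemma 2, with $\xi=L$ and $\rho=2C\rho_0/(\mu k^4)$. Then $\lambda$ is independent of $p$, and (7) follows from (5). So we may keep (9) for $z\ge0$.

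For $x\in(0,L)$ and $v\in[h,k]$ we have $\frac{ab}\rho H(v,x)\ge M$, where

$$
M=\frac{\rho_0}{\rho}\,p\min_{[h,k]}G\ \text{ in case (i)},\qquad M=\frac{\rho_0}{\rho}(1+p)^3\mu h\ \text{ in case (v)}.
$$

Put $\ell=\mu k/(2M)$ and $k_1=k(1-\ell/2)$, and take $p$ so large that $k_1\ge h$. Let $b_1$ be the value of $b$ on $(0,L)$, and set $L^*=b_1\ell/\lambda$. This is $O(1/p)$ in both cases, and $L\ge L^*$ means $z(0)\le-\ell$.

Let $U=k\bigl(1+z+z^2/(2\ell)\bigr)$ on $[-\ell,0]$ and $U=k_1$ on $[z(0),-\ell]$. On these pieces $h\le U\le k$ and $\frac\mu2U''\le M$, so the differential inequality in (8) holds. For $z\le z(0)$, use either tail, translated to take the value $k_1$ at $z(0)$. It is checked as before. The derivative $U'$ again jumps only downwards.

The last assertion follows, using the table for case (iv). ∎

### 3.2 From barriers to blocking

In [CP], blocking is deduced from a general comparison principle, proved by energy estimates. For the barriers of Theorem 1, the classical first-contact argument is enough.

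**Proposition 4.** *Let $V$ be as in Theorem 1, and let $(v,w)$ be bounded and continuous on $\mathbb R\times[0,T]$. Suppose that for $t>0$ it solves (1) classically away from finitely many fixed points, at which $v$ has one-sided derivatives and $[bv_x]=0$. If $|v|\le V$ and $|w|\le V/\gamma$ at $t=0$, then the same holds for all $t\in[0,T]$.*

With the exponential tail, such a solution therefore decays exponentially as $x\to-\infty$, uniformly in time.

**Proof.** Let $x_1,\dots,x_n$ be all the interfaces of the medium, the solution and $V$. Put

$$
y(x)=\int_0^x\frac{ds}{b(s)},\qquad \psi=1+y^2+\sum_je^{-|y-y(x_j)|}.
$$

Then $[b\psi']=-2$ at each $x_j$. Elsewhere $\mathcal A\psi\le\beta\psi$, with $\beta=2/\inf(ab)$. Let $\kappa$ be a Lipschitz constant for $f$ on an interval containing the ranges of $v$ and $\pm V$. Fix $\Lambda>\max\{\beta+\kappa+1,\,1/\tau\}$ and $\varepsilon>0$, and set $E=\varepsilon e^{\Lambda t}\psi$.

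We claim that $|v|<V+E$. This holds at $t=0$, and for large $|x|$ uniformly in $t$. If it fails, there are a first time $t_*>0$, a point $x_*$ and a sign $\sigma=\pm1$ such that $q=V+E-\sigma v$ vanishes at $(x_*,t_*)$. The formula

$$
w(x,t)=e^{-\gamma t/\tau}w(x,0)+\frac1\tau\int_0^te^{-\gamma(t-s)/\tau}v(x,s)\,ds \tag{10}
$$

holds for every $x$, by continuity. For $t\le t_*$ it gives $|w|\le V/\gamma+E/(\tau\Lambda)\le V/\gamma+E$.

At the spatial minimum $x_*$ we have $[bq_x]\ge0$, whereas $[bq_x]<0$ at every $x_j$. So $x_*$ is not an interface, and $q_t-\mathcal Aq\le0$ at $(x_*,t_*)$.

On the other hand, (3) gives $-\mathcal AV\ge\sigma f(\sigma V,x)+V/\gamma$. Since $|v-\sigma V|=E$ at $(x_*,t_*)$, we have there

$$
q_t-\mathcal Aq\ge(\Lambda-\beta)E+\sigma\bigl(f(\sigma V,x)-f(v,x)\bigr)+\frac V\gamma+\sigma w\ge(\Lambda-\beta-\kappa-1)E>0.
$$

This contradiction proves the claim. Letting $\varepsilon\to0$ gives $|v|\le V$, and then (10) gives $|w|\le V/\gamma$. ∎

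### 3.3 Slowly moving barriers

The other long construction in [CP] is that of their Theorem 2.15. It gives barriers in a homogeneous medium, moving with speed $\sqrt{b/a}\,c$, for large $\tau$. There $c=c(\tau)$ satisfies $c\to0$ and $\tau c\to\infty$. The proof uses eigenvalue asymptotics and uniform power-series estimates for a singular three-dimensional system.

Taking the recovery component proportional to the activator avoids that system. It also shows that a fixed lower bound on $\tau c$ suffices, so the following result contains theirs.

**Theorem 5.** *Let $a,b$ be constant and $f(v)=v(1-v)(v-\alpha)$ with $\frac12<\alpha<1$. Put*

$$
\delta=\min\Bigl\{\frac{(2\alpha-1)(2-\alpha)}{18},\ \frac1\gamma\Bigr\}.
$$

*Suppose that $\tau c\ge\delta^{-3/2}$. Then for all $K_1,K_2>0$, system (1) has a barrier $(P,Q,-P,-Q)$ depending only on $s=\sqrt{a/b}\,x+ct$. The functions $P,Q$ are bounded, positive and nondecreasing. They decay exponentially as $s\to-\infty$, and $P\ge K_1$, $Q\ge K_2$ for all large $s$.*

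**Proof.** Since $f(v)+f(-v)=2(1+\alpha)v^2\ge0$, the conditions (2) reduce to

$$
P''-cP'\le-f(P)-Q,\qquad \tau c\,Q'\ge P-\gamma Q,\qquad [P']\le0. \tag{11}
$$

Choose $K>\max\{K_1,\gamma K_2\}$ with $-f(K)\ge K/\gamma$. Let

$$
R(v)=\tfrac12v^2-\tfrac23(1+\alpha)v+\alpha-\delta .
$$

Then $\frac12(v^2R)'=-f(v)-\delta v$, and $\min R=\frac19(2\alpha-1)(2-\alpha)-\delta\ge\delta$.

For $s\le0$, define $P(s)\in(0,K]$ and $Q(s)$ by

$$
s=-\int_{P(s)}^K\frac{du}{u\sqrt{R(u)}},\qquad Q=\delta P.
$$

This is possible because the integral diverges at $0$. We have $P'=P\sqrt{R(P)}\ge\sqrt\delta\,P$, so $P$ is increasing and $P\le Ke^{\sqrt\delta s}$. Moreover

$$
P''=-f(P)-Q,\qquad \tau c\,Q'\ge\tau c\,\delta^{3/2}P\ge P.
$$

Hence (11) holds for $s<0$.

For $s\ge0$, extend both functions continuously by

$$
P=K,\qquad Q=\frac K\gamma-K\Bigl(\frac1\gamma-\delta\Bigr)e^{-\gamma s/(\tau c)}.
$$

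Then $Q\le K/\gamma\le-f(K)$ and $\tau c\,Q'=P-\gamma Q$, so (11) holds for $s>0$. At $s=0$, $P'$ drops to zero. Finally, $Q$ is nondecreasing and tends to $K/\gamma>K_2$. ∎

## References

[BBC] H. Berestycki, J. Bouhours and G. Chapuisat, *Front blocking and propagation in cylinders with varying cross section*, Calc. Var. Partial Differential Equations 55 (2016); arXiv:1501.01326.

[CP] M. Courdurier and E. Paduro, *Propagation failure in heterogeneous FitzHugh–Nagumo systems via coupled upper and lower solutions*, arXiv:2609.14944 (2026). Numbering refers to the version dated November 8, 2026.

[E] S. Eberle, *Front blocking versus propagation in the presence of a drift term in the direction of propagation*, arXiv:1803.03102 (2018).

[LK] T. J. Lewis and J. P. Keener, *Wave-block in excitable media due to regions of depressed excitability*, SIAM J. Appl. Math. 61 (2000), 293–316.

[Pa] C. V. Pao, *Nonlinear Parabolic and Elliptic Equations*, Plenum Press, New York, 1992.

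[P1] J. P. Pauwelussen, *Nerve impulse propagation in a branching nerve system: a simple model*, Physica D 4 (1981), 67–88.

[P2] J. P. Pauwelussen, *One way traffic of pulses in a neuron*, J. Math. Biol. 15 (1982), 151–171.
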